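\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bpf}[1][Proof.]{\smallskip\par\noindent{\it #1} }
\newcommand{\epf}{\nolinebreak\hspace{5pt}\rule{4pt}{8pt}\medskip\par}
\newcommand{\bcpf}{\bpf[Proof of Claim.]}
\newcommand{\ecpf}{\nolinebreak\hspace{5pt}\rule{2pt}{8pt}\medskip\par}
\newcommand{\claim}[1]{\smallskip\par\noindent{\bf Claim #1} }
\newcommand{\case}[1]{\smallskip\par\noindent{\bf Case #1} }
\newcommand{\brm}{\smallskip\par\noindent{\bf Remark.} }
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\F}{\mathbb F}
\newcommand{\Wc}{W_{\#}}
\newcommand{\Ws}{W^*_{\#}}

\title{First Order Definability of Graphs\\ With and Without Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

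\begin{document}
\maketitle

\begin{abstract}
Write $W(G)$ for the least number of variables in a first order
sentence that defines a graph $G$, and $\Wc(G)$ for the same number
when counting quantifiers are allowed. Let $\Ws(G)$ be the maximum of
$\Wc$ over all vertex colorings of $G$, and let $\sym(G)$ be the
largest size of a vertex set whose permutations all extend to
automorphisms.

We show that every graph of order $n$ satisfies
$$
\Omega\Big(\frac{\sym(G)}{\ln n}\Big)\le W(G)\le
O\big(\sym(G)+\Ws(G)\ln n+\ln^3n\big).
$$
In particular, if color refinement separates all vertices of $G$, then
$O(\ln^3n)$ variables define $G$ without counting. The colorings
cannot be omitted: there are asymmetric graphs with $\Wc(G)=O(1)$ and
$W(G)=n^{\Omega(1)}$. This answers a question of Pikhurko and
Verbitsky.
\end{abstract}

\section{Introduction}

We consider first order sentences that speak about the vertices of a
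finite graph by means of equality and adjacency. A sentence
\emph{defines} $G$ if all of its finite models are isomorphic to $G$
and $G$ is one of them. Two standard measures of the cost of a
definition are $D(G)$, the least quantifier depth, and $W(G)$, the
least number of distinct variables. One has $W(G)\le D(G)$. If we also
allow \emph{counting quantifiers} (`there are at least $j$ vertices
such that'), the second measure becomes $\Wc(G)$. By a theorem of Cai,
F\"urer and Immerman~\cite{CFI}, it corresponds to the dimension of
the Weisfeiler--Leman algorithm needed to identify $G$. The
survey~\cite{PV} gives the background.

The parameter $\Wc$ is bounded on many classes, such as graphs with an
excluded minor~\cite{Gr} and graphs of bounded rank width~\cite{GN}.
Less is known without counting. Pikhurko, Veith and
Verbitsky~\cite{PVV} proved linear upper bounds for general graphs,
and Kim, Pikhurko, Spencer and Verbitsky~\cite{KPSV} studied random
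graphs. Bohman, Frieze, {\L}uczak, Pikhurko, Smyth, Spencer and
Verbitsky~\cite{B+} showed that the depth of a random tree, and of the
giant component of a sparse random graph, is
$\Theta(\frac{\ln n}{\ln\ln n})$.

The lower bounds for these two random models come from many leaves at
one vertex, that is, from a set of vertices which the automorphisms
permute arbitrarily. Let $\sym(G)$ be the largest size of such a set.
It is natural to ask whether, in an arbitrary graph, symmetry is the
only thing that makes counting necessary. One of the open problems
in~\cite{PV} is a precise version of this: does every asymmetric graph
of order $n$ satisfy
\begin{equation}\label{eq:PV}
W(G)=O(\Wc(G)\ln n)\,?
\end{equation}
The logarithm is needed, since almost all graphs have
$\Wc(G)=2$~\cite{BES} and $W(G)=\Omega(\ln n)$~\cite{KPSV,PV}.

We take up three questions.
\begin{description}
\item[Section~\ref{elim}:] When can additional variables replace
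counting quantifiers?
\item[Section~\ref{general}:] What determines $W(G)$ for a general
graph?
\item[Section~\ref{asym}:] Is~\eqref{eq:PV} true?
\end{description}

The answer to the last one is negative, even with a small power of $n$
in place of $\ln n$. However, the principle behind~\eqref{eq:PV} is
correct once colors are allowed. Let $W^*(G)$ and $\Ws(G)$ be the
maxima of $W$ and $\Wc$ over all vertex colorings of $G$. Our main
result is that, for every graph of order $n\ge2$,
\begin{equation}\label{eq:main}
\frac{\sym(G)}{\lceil\log_2n\rceil}-13\ \le\ W(G)\ \le\ W^*(G)\ =\
O\big(\sym(G)+\Ws(G)\ln n+\ln^3n\big).
\end{equation}
Since $W^*\ge\Ws$, it follows that $W^*(G)$ equals $\sym(G)+\Ws(G)$ up
to a factor of $O(\ln n)$ and an additive term of $O(\ln^3n)$. The
results of~\cite{Gr,GN} hold for colored graphs, so on those classes
$\sym(G)$ alone determines $W(G)$ to this precision. If color
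refinement gives all vertices different colors, then $\Ws(G)\le2$ and
$\sym(G)=1$, so $W(G)=O(\ln^3n)$. We know of no earlier sublinear
bound even in this case.

The proof has to do permutation group theory with the winning
positions of a game, which need not come from automorphisms. Its plan
is guided by the structure theory of Cherlin, Harrington and
Lachlan~\cite{CHL}. From Babai's isomorphism algorithm~\cite{Ba} we
take the division of vertices into affected and unaffected ones, and
Lemma~\ref{lm:descent} is modeled on his Design Lemma and
Split-or-Johnson routine. Those results assume a group or the ability
to count, so we prove what we need from the start.

\section{Further Notation and Terminology}\label{notation}

A graph may be \emph{colored}, that is, equipped with finitely many
unary relations. A \emph{coloring} of $G$ is obtained by adding
further colors. Let $L^k$ be first order logic with $k$ variables and
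$C^k$ its extension by counting quantifiers. Two tuples of length at
most $k$ have the same \emph{$L^k$-type} if they satisfy the same
$L^k$-formulas; $C^k$-types are defined likewise.

We use the following standard facts, see~\cite{PV,He}. Two tuples have
the same $L^k$-type if and only if Duplicator, starting from them, can
maintain a partial isomorphism forever in the $k$-pebble Ehrenfeucht
game. The same holds for $C^k$ and the \emph{bijective} game. There,
after Spoiler lifts a pair of pebbles, Duplicator must announce all
her replies in advance as a bijection between the vertex sets. Also,
$W(G)\le k$ if and only if every graph satisfying the same
$L^k$-sentences as $G$ is isomorphic to $G$, and similarly for $\Wc$.

A \emph{$K$-system} on a finite set $V$ is an equivalence relation
$\equiv$ on the tuples of length at most $K$, relating only tuples of
equal length, such that whenever $\bar x\equiv\bar y$:
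\begin{itemize}
\item[(S1)] $x_i=x_j$ if and only if $y_i=y_j$, and
$(x_{i_1},\dots,x_{i_r})\equiv(y_{i_1},\dots,y_{i_r})$ for every
sequence of $r\le K$ indices;
\item[(S2)] if $|\bar x|<K$, then for every $u$ there is $v$ with
$\bar xu\equiv\bar yv$.
\end{itemize}
Equality of $L^K$-types in a graph is a $K$-system. The orbits of a
permutation group form a $K$-system for every $K$.

For a tuple $B$, we call $\bar x$ and $\bar y$ \emph{equivalent over
$B$} if $B\bar x\equiv B\bar y$. A \emph{class over $B$} is a class of
this relation, on single elements unless stated otherwise. A set $J$
is \emph{$r$-homogeneous} (over $B$) if all $r$-tuples of distinct
elements of $J$ are equivalent (over $B$). Throughout, $n\ge2$ and
$$
\ell=\lceil\log_2n\rceil,\qquad t=2\ell+11\le13\ell .
$$

\section{Free Sets}\label{free}

Fix a $K$-system on $V$ and a set $I\subseteq V$, which we also view
as a tuple. For an even permutation $\sigma\in\Alt(I)$ write
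$$
\bar x\ar\sigma\bar y\quad\mbox{if}\quad I\bar x\equiv\sigma(I)\,\bar y .
$$
These \emph{arrows} can be composed, inverted, restricted and, as long
as the total length is at most $K$, extended to further elements. Thus
$\Gamma(\bar x)=\{\sigma:\bar x\ar\sigma\bar x\}$ is a subgroup of
$\Alt(I)$. We say that $I$ is \emph{free over $B$} if
$\Gamma(B)=\Alt(I)$, and \emph{free} if this holds for the empty
tuple.

\begin{theorem}\label{th:free}
Let $r\ge1$, $|I|\ge2\ell+10$ and $|B|+|I|+r+2\ell\le K$. Suppose that
each of $x_1,\dots,x_r$ is equivalent to at most $n$ elements. If $I$
is free over each of $Bx_1,\dots,Bx_r$, then $I$ is free over
$Bx_1\dots x_r$.
\end{theorem}

We need one classical fact.

\begin{lemma}\label{lm:jordan}
Let $|I|=m\ge10$ and let $\Gamma\le\Alt(I)$ have index less than
$2^{m/2}$. Then there is a unique $\Gamma$-invariant set $S$ with
$|S|<m/4$ and $\Alt(I\setminus S)\le\Gamma$. The index is at least
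$2^{|S|}$.
\end{lemma}
\bpf By~\cite[Theorem~5.2A]{DM}, for $m\ge10$ every subgroup of index
less than $\frac12\binom m{\lfloor m/2\rfloor}$ has an invariant set
$S$ of size $s<m/2$ with $\Alt(I\setminus S)\le\Gamma$. This threshold
exceeds $2^{m/2}$. For $s\ge1$ the index is at least
$\binom ms\ge(m/s)^s$, which is at least $2^s$, and is at least
$2^{m/2}$ if $s\ge m/4$. The set $I\setminus S$ is the largest orbit,
so it is unique.\epf

\bpf[Proof of Theorem~\ref{th:free}.] Corresponding classes over
equivalent tuples may have different sizes, so we measure a class by
$$
\nu(y/A)=\min_{A'\equiv A}\big|\{y':A'y'\equiv Ay\}\big|\ \ge\ 1 .
$$
This depends only on the class of the tuple $Ay$ and is unchanged by
reordering $A$. If $y_1,\dots,y_p$ are equivalent over $A$ and
pairwise inequivalent over $Ax$, then
$\sum_i\nu(y_i/Ax)\le\nu(y_1/A)$. To see this, extend a minimizing
$A'$ to $A'x'\equiv Ax$; the $p$ classes over $A'x'$ are disjoint.

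Suppose that $I$ is free over $Bx$ and over $By$. For
$\sigma\in\Alt(I)$ choose $y_\sigma$ with $Bxy\ar\sigma Bxy_\sigma$.
Freeness over $By$ makes all $y_\sigma$ equivalent to $y$ over $BI$.
Two elements $y_\sigma,y_\tau$ are equivalent over $BIx$ only if
$\tau^{-1}\sigma\in\Gamma(Bxy)$, and all of them have the same value
$\nu(y/BIx)$. Hence
\begin{equation}\label{eq:index}
[\Alt(I):\Gamma(Bxy)]\cdot\nu(y/BIx)\le\nu(y/BI).
\end{equation}

\claim1 Let $\lambda\ge0$ be an integer, $|I|\ge\lambda+10$ and
$|B|+|I|+\lambda+2\le K$. If $I$ is free over $Bx$ and over $By$, and
$\nu(x/BI)\,\nu(y/BI)\le2^\lambda$, then $I$ is free over $Bxy$.

\bcpf We use induction on $\lambda$. Fix $B$ and $I$, and call a pair
$x,y$ \emph{admissible} if it satisfies the assumptions.
By~\eqref{eq:index} and symmetry, $\Gamma(Bxy)$ then has index at most
$2^{\lambda/2}$. Lemma~\ref{lm:jordan} gives a set $S_{xy}=S_{yx}$,
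and
\begin{equation}\label{eq:drop}
\nu(y/BIx)\le2^{-|S_{xy}|}\,\nu(y/BI).
\end{equation}
Take an admissible pair for which $s=|S_{xy}|$ is largest and suppose
that $s\ge1$. Then $\lambda\ge2$. We may assume that
$\nu(x/BI)\le\nu(y/BI)$. Choose $\sigma$ moving $S_{xy}$ to a disjoint
set, and $z$ with $Byx\ar\sigma Byz$. As $z$ is equivalent to $x$ over
$BI$, the pairs $z,y$ and $x,z$ are admissible. Also
$S_{zy}=\sigma(S_{xy})$.

Put $I'=I\setminus(S_{xy}\cup S_{xz})$, $B'=Bx(I\setminus I')$ and
$\lambda'=\lambda-s-|S_{xz}|$. The set $I'$ is free over $B'y$ and
over $B'z$. By~\eqref{eq:drop},
$\nu(y/B'I')\,\nu(z/B'I')\le2^{\lambda'}$, so $0\le\lambda'<\lambda$.
Moreover, $|I'|\ge\lambda'+10$ and $|B'|+|I'|=|B|+|I|+1$. The
induction hypothesis gives $\Alt(I')\le\Gamma(Bzy)$. Since $S_{zy}$ is
invariant under this group and $|I'|\ge|I|-2s>s$, the set $S_{zy}$
misses $I'$. Therefore $S_{zy}\subseteq S_{xz}$.

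Interchanging $x$ and $z$, we get $S_{xy}\subseteq S_{xz}$ as well.
Thus $|S_{xz}|\ge2s$, contradicting the choice of $s$. So $s=0$.\ecpf

The claim with $\lambda=2\ell$ is the case $r=2$. For $r>2$ it shows
that $I$ is free over $Bx_1x_i$ for all $i\ge2$, and we apply
induction on $r$ with $Bx_1$ in place of $B$.\epf

\brm For the orbits of a group, Theorem~\ref{th:free} is Babai's
Unaffected Stabilizer Theorem~\cite[Theorem~8.3.5]{Ba}, with a
threshold about twice as large. Babai's proof uses the classification
of finite simple groups. Pyber~\cite{Py} avoided the classification
for large $|I|>(\log_2n)^5$. The proof above avoids it for
$|I|\ge2\ell+10$.\medskip

In the rest of this section $|V|\le n$.

\begin{lemma}\label{lm:long}
If $J$ is $t$-homogeneous over $B$, $|J|\ge r+t$ and $|B|+r+2t\le K$,
then $J$ is $r$-homogeneous over $B$.
\end{lemma}
\bpf Assume $r>t$. We can pass between any two $r$-tuples of distinct
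elements by changing one entry at a time, so it suffices to compare
$\bar xy$ and $\bar xy'$. Choose $I\subseteq J$ of size $t-1$ which
contains $y,y'$ and misses $\bar x$. It is free over each $Bx_i$,
hence over $B\bar x$. Some even permutation of $I$ takes $y$ to
$y'$.\epf

Now let $I$ be free, with $t\le m=|I|<K$. For $v\in V$ the group
$\Gamma(v)$ has index at most $n$, because arrows from different
cosets take $v$ to different elements. Let the \emph{support} $S(v)$
be the set given by Lemma~\ref{lm:jordan}; compare~\cite{BGS,AD}. Then
$|S(v)|\le\ell$. For a tuple put $S(\bar x)=\bigcup_iS(x_i)$. By
uniqueness, $\bar x\ar\sigma\bar y$ implies
$S(\bar y)=\sigma(S(\bar x))$. Applying Theorem~\ref{th:free} to the
set $I\setminus S(\bar x)$ over $B=S(\bar x)$, we obtain the
following.

\begin{lemma}\label{lm:fix}
If $|S(\bar x)|\le m-t$ and $m+|\bar x|+2\ell\le K$, then
$\bar x\ar\sigma\bar x$ for every $\sigma\in\Alt(I)$ that fixes
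$S(\bar x)$ pointwise.\epf
\end{lemma}

\section{Eliminating Counting}\label{elim}

\begin{theorem}\label{th:elim}
There is an absolute constant $c$ such that for every colored graph
$G$ of order $n$ and all integers $k\ge1$ and $m\ge c(k\ell+\ell^3)$,
at least one of the following holds.
\begin{itemize}
\item[(a)] Every graph that satisfies the same $L^{3m}$-sentences as
$G$ also satisfies the same $C^k$-sentences.
\item[(b)] There is a set of $m$ vertices of $G$ in which all
$k$-tuples of distinct vertices have the same $C^k$-type.
\end{itemize}
\end{theorem}

We first show that a system which does not preserve sizes has a
homogeneous set. Counting may destroy this set. So we then build a
finer system which still permutes the set but fixes every vertex of
empty support. If this system does not preserve sizes either, we find
a new set for which more vertices have empty support.

\subsection{Finding a Homogeneous Set}

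Consider a $\kappa$-system on a finite set of any size, and a tuple
$B$ with $|B|+3\le\kappa$. A \emph{quotient over $B$} is a pair
$(Y,E)$, where $Y$ is a union of classes over $B$ and $E$ is an
equivalence relation on $Y$ which is a union of classes of pairs over
$B$. The $E$-classes are its \emph{blocks}, and their number is its
\emph{size}. A tuple from $Y$ is \emph{transversal} if its entries lie
in distinct blocks. The quotient is \emph{simple} if $Y$ is a single
class. We regard a class as a quotient with one-element blocks unless
$E$ is specified.

For each $B'\equiv B$, the corresponding classes over $B'$ form a
\emph{conjugate} quotient. A quotient is \emph{balanced} if all its
conjugates have the same size. Viewing it over an extension of $B$
does not change its conjugates.

By (S2), two classes in $Y$ either meet exactly the same blocks or
have no block in common, and the same alternative holds in every
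conjugate. So the size is the sum of the sizes of certain simple
restrictions of $(Y,E)$, by a formula valid in all conjugates. In
particular, an unbalanced quotient has an unbalanced simple
restriction. Put
$$
d=(2\ell+1)t+5 .
$$

\begin{lemma}\label{lm:descent}
Let $X$ be an unbalanced class over $\bar x$, where $|X|\le n$ and
$|\bar x|+d\le\kappa$. Then there is an unbalanced simple quotient
$(Y,E)$ over some $B$, with $Y\subseteq X$ and $|B|+t<\kappa$, such
that for each $j\le t$ all its transversal $j$-tuples are equivalent
over $B$.
\end{lemma}
\bpf Let the \emph{weight} of $(Y,E)$ be $|Y|$ times its size.

\claim1 Let $(Y,E)$ be an unbalanced simple quotient over $B$, with
$|B|+5\le\kappa$. Then either all transversal pairs are equivalent
over $B$, or there is an unbalanced simple quotient of at most half
the weight, on a subset of $Y$, over $B$ extended by at most two
elements.

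\bcpf Let $r$ be the size and suppose that the second alternative
fails. Then every quotient of size at most $r/2$ on a subset of $Y$,
over such an extension, is balanced.

Fix $x\in Y$ and take a class $Y_0\subseteq Y$ over $Bx$ on which the
restriction of $E$ is unbalanced. It meets more than $r/2$ blocks and
has more than $|Y|/2$ elements. Any other class meeting the same
blocks would be unbalanced too, and so would also have more than
$|Y|/2$ elements. Hence $Y_0$ is a union of blocks. It does not
contain $x$, since $\{x\}$ is a balanced class.

Let $R$ be the class over $B$ of the pairs $(x,y)$ with $y\in Y_0$.
For $u\in Y$ put $Q(u)=\{v\in Y:(u,v)\notin R\}$. The set $Q(x)$
consists of $s<r/2$ blocks, including that of $x$. As it is balanced,
every $Q(u)$ consists of $s$ blocks, both in $Y$ and in its
conjugates. Among $r$ representatives of the blocks, more than $r^2/2$
ordered pairs lie in $R$. So $R$ meets its converse and, being a
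class, equals it. Thus whether $(u,v)\in R$ depends only on the two
blocks. If $s=1$, we have the first alternative. Let $s\ge2$.

Suppose that $E^+=Y^2\setminus R$ is an equivalence relation. Then
$(Y,E^+)$ has size $r/s\le r/2$ and is balanced. In every conjugate
each of its blocks contains $s$ blocks of $E$. So $(Y,E)$ is balanced,
a contradiction.

Otherwise $Q(u)\cap Q(v)\ne\emptyset$ for some $(u,v)\in R$. This
intersection is a balanced quotient over $Buv$, so it has the same
size $\mu\ge1$ for all pairs of $R$ in all conjugates. Counting pairs
of blocks in two ways gives
$$
\mu\,(r-s)=\sum_y\mathrm{size}\big(Q(y)\setminus Q(x)\big),
$$
where $y$ runs over representatives of the blocks of $Q(x)$. Each
summand is the size of a balanced quotient, so it depends only on the
class of $Bxy$. Each class over $Bx$ inside $Q(x)$ meets the same
number of blocks in all conjugates. Hence the sum is the same in all
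conjugates, and then so is $r$, a contradiction.\ecpf

Start with $X$ and apply the claim repeatedly. Under the first
alternative, pick $x\in Y$, append it to $B$ and delete its block.
Since quotients of size $1$ are balanced, what remains is non-empty;
it is simple and unbalanced. Otherwise pass to the quotient of smaller
weight, which can happen at most $2\ell$ times. Hence, after at most
$2\ell t$ elements have been appended, we reach a quotient $(Y,E)$
over some $B$ from which the first alternative holds $t-1$ times in a
row. The value of $d$ leaves room for all these steps.

Let $x_1,\dots,x_{t-1}$ be the elements picked in this run. For each
$i<t$, the elements of $Y$ outside the blocks of $x_1,\dots,x_i$ form
one class over $Bx_1\dots x_i$. By (S2) and induction on $j$, all
transversal $j$-tuples are equivalent over $B$ for $j\le t$.\epf

\subsection{Fixing the Unaffected Vertices}

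Here $\equiv$ is a $3m$-system on a set $V$ of size $n$, and $I$ is a
free set of size $m\ge25\kappa\ell$. Let
$$
U(I)=\{v\in V:\ I\mbox{ is free over }v\}=\{v:S(v)=\emptyset\}.
$$
Two tuples are \emph{related} if some arrow takes one to the other.
This implies that they are equivalent. An equivalence relation $E$ on
$V^j$, $j\le\kappa$, is \emph{invariant} if $\bar x\,E\,\bar y$ and
$\bar x\bar y\ar\sigma\bar x'\bar y'$ imply $\bar x'E\,\bar y'$. Being
related is an invariant relation.

\begin{lemma}\label{lm:finer}
There is a $\kappa$-system $\approx$ on $V$ such that
\begin{itemize}
\item[(i)] $\approx$ is invariant, and $\approx$-equivalent tuples are
related;
\item[(ii)] if $\bar x\approx\bar y$ and $x_i\in U(I)$, then $y_i=x_i$;
\item[(iii)] $I$ is $\kappa$-homogeneous with respect to $\approx$.
\end{itemize}
\end{lemma}
\bpf All tuples below have length at most $10\kappa\ell$, and those to
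which we apply Lemma~\ref{lm:fix} have supports of size at most
$3\kappa\ell\le m-t$. So that lemma applies, and there is always room
to extend arrows and to choose permutations even.

Call an invariant equivalence relation $E$ \emph{inert} if for all
$\bar x$ and $\sigma\in\Alt(I)$ there is $\bar y$ with
$\bar x\ar\sigma\bar y$ and $\bar x\,E\,\bar y$. Each class of an
inert relation then has a member whose support avoids any prescribed
set of at most $3\ell$ elements.

\claim1 An invariant relation $E$ is inert if, for every $3$-set
$D\subseteq I$, each class has a member whose support avoids $D$.

\bcpf Let $\sigma$ be a $3$-cycle on $D$ and let $\bar z$ be such a
member of the class of $\bar x$. By Lemma~\ref{lm:fix}, there is an
arrow $\bar z\bar x\ar\sigma\bar z\bar y$. Invariance gives
$\bar y\,E\,\bar z\,E\,\bar x$. It remains to note that the $3$-cycles
generate $\Alt(I)$.\ecpf

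\claim2 The intersection of two inert relations $E,F$ on $V^j$ is
inert.

\bcpf Given $\bar x$ and a $3$-cycle $\sigma$ on $D$, take
$\bar a\,E\,\bar x$ and $\bar b\,F\,\bar x$ with supports avoiding
$D$. By Lemma~\ref{lm:fix}, there is an arrow
$\bar a\bar b\bar x\ar\sigma\bar a\bar b\bar y$, and $\bar y$ lies in
both classes of $\bar x$.\ecpf

\claim3 Let $j<\kappa$ and let $F$ be an inert relation on $V^{j+1}$.
For $\bar x\in V^j$ let $N(\bar x)$ be the set of the $F$-classes
$[\bar xu]$, $u\in V$. Then the relation $N(\bar x)=N(\bar y)$ is
inert.

\bcpf Since arrows extend and $F$ is invariant, arrows preserve the
statements $[\bar a]\in N(\bar x)$, $N(\bar x)=N(\bar y)$ and
$N(\bar x)\cap N(\bar z)=N(\bar y)\cap N(\bar z)$. So our relation is
invariant, and it suffices to check the condition of Claim~1, for all
$D$, for one tuple $\bar x$ from each family of related tuples. Take
one with $|N(\bar x)|$ largest, and fix $D$.

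Among the tuples $\bar z$ related to $\bar x$ with
$S(\bar z)\cap D=\emptyset$, choose one maximizing
$|N(\bar z)\cap N(\bar x)|$. If $N(\bar z)\supseteq N(\bar x)$, the
two sets are equal and we are done. Suppose that
$f\in N(\bar x)\setminus N(\bar z)$. We will find a better tuple than
$\bar z$.

Let $Z$ be the set of those $\bar y$ for which $\bar z\bar y$ is
related to $\bar z\bar x$, and call $N(\bar y)\cap N(\bar z)$ the
\emph{trace} of $\bar y$. A tuple $\bar u=(u_1,\dots,u_r)$ \emph{pins}
$\bar y\in Z$ if every member of $Z$ whose trace agrees with that of
$\bar y$ on $[\bar zu_1],\dots,[\bar zu_r]$ has the same trace as
$\bar y$. There are at most $n^j$ traces. We use a standard halving
argument (cf.~\cite{KLRS}): repeatedly pick an $F$-class on which the
remaining traces disagree and keep the smaller side. After
$r\le j\ell$ steps one trace is left, so some member of $Z$ is pinned
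by an $r$-tuple. An arrow which fixes $\bar z$ and takes this member
to $\bar x$ shows that $\bar x$ is also pinned by an $r$-tuple
$\bar u$.

Next we make the support of $\bar u$ small. Fix an $\ell$-set
$T\subseteq I\setminus(D\cup S(\bar z))$. For each $i$, choose
$\bar a\in[\bar zu_i]$ whose support avoids $S(u_i)\cup T$. Choose
$\tau$ which fixes $S(\bar z\bar a)$ pointwise and maps
$S(u_i)\setminus S(\bar z)$ into $T$. Lemma~\ref{lm:fix} gives an
arrow $\bar z\bar au_i\ar\tau\bar z\bar au_i'$, and
$[\bar zu_i']=[\bar a]=[\bar zu_i]$. Replacing each $u_i$ by $u_i'$,
we may assume that $S(\bar u)\subseteq S(\bar z)\cup T$.

Finally, choose $\bar b\in f$ whose support avoids $D$. The set
$S(\bar z\bar u\bar b)$ avoids $D$ and has at most $(2\kappa+1)\ell$
elements. So some $\tau$ fixes it pointwise and moves $S(\bar x)$ off
$D$. By Lemma~\ref{lm:fix}, there is an arrow
$\bar z\bar u\bar b\bar x\ar\tau\bar z\bar u\bar b\bar y$. Then
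$\bar y\in Z$ and $S(\bar y)\cap D=\emptyset$. Moreover, $N(\bar y)$
agrees with $N(\bar x)$ on $f$ and on all $[\bar zu_i]$. Hence it
contains both $f$ and $N(\bar x)\cap N(\bar z)$, contradicting the
choice of $\bar z$.\ecpf

For $j\le\kappa$ let $\approx$ on $V^j$ be the intersection of all
inert relations. It is inert by Claim~2, which implies (iii). Consider
the relation `$\bar x,\bar y$ are related, and $x_i=y_i$ whenever
$x_i\in U(I)$'. It is an invariant equivalence relation, and it is
inert by Lemma~\ref{lm:fix} applied to the entries from $U(I)$. This
gives (i), (ii) and the first part of (S1). For fixed indices, the
relation $(x_{i_1},\dots,x_{i_r})\approx(y_{i_1},\dots,y_{i_r})$ on
$V^j$ is inert, because an arrow on the subtuple extends to $\bar x$.
This gives the rest of (S1). Claim~3, with $\approx$ as $F$, gives
(S2).\epf

\subsection{Proof of Theorem~\ref{th:elim}}

Put $\kappa=k+d$ and choose $c$ so that $m\ge25\kappa\ell$. Let
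$\equiv$ be the equality of $L^{3m}$-types in $G$.

\case1 There is no free set of size $m$.\smallskip

We prove (a). Let $H$ satisfy the same $L^{3m}$-sentences as $G$.
Extend $\equiv$ to the disjoint union of $V(G)$ and $V(H)$ as follows.
Two tuples $\bar x,\bar y$ are equivalent if there is a permutation
$\pi$ of $\{G,H\}$ such that, for each $F\in\{G,H\}$, the entries of
$\bar x$ in $F$ and the entries of $\bar y$ in $\pi(F)$ occupy the
same positions and have the same $L^{3m}$-type. This is a $3m$-system.

Suppose that some class $X\subseteq V(G)$ over a tuple of length at
most $k$ is unbalanced. Take the quotient given by
Lemma~\ref{lm:descent}. Transversal tuples of length up to $m+t+1$ can
be carried between its conjugates by (S2), so its size exceeds $m+t$.
Representatives of its blocks form a $t$-homogeneous subset of $V(G)$.
By Lemma~\ref{lm:long}, applied in $G$, this set is $m$-homogeneous.
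It therefore contains a free set of size $m$, a contradiction.

Fix $x_0\in V(G)$ and an equivalent $x_0'\in V(H)$. Suppose that
$x_0\bar x\equiv x_0'\bar x'$, where $\bar x$ is in $G$ and
$|\bar x|<k$. The classes over these two tuples split $V(G)$ and
$V(H)$ into corresponding parts of equal sizes. So Duplicator can
maintain this equivalence in the bijective $k$-pebble game.

\case2 There is a free set of size $m$.\smallskip

Choose such a set $I$ with $|U(I)|$ largest, and let $\approx$ be
given by Lemma~\ref{lm:finer}. If all $\approx$-classes over tuples of
length less than $k$ are balanced, then Duplicator can maintain
$\approx$ in the bijective $k$-pebble game, and (b) follows from (i)
and (iii). We show that the opposite is impossible.

Otherwise Lemma~\ref{lm:descent}, applied to $\approx$, gives a
quotient $(Y,E)$ over $B$ with a conjugate $(Y',E')$ over $B'$ of a
different size. Take a transversal pair $y_1,y_2$ and choose
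$y_1',y_2'$ with $By_1y_2\approx B'y_1'y_2'$. A tuple $\bar u$ of
length at least $2$ is transversal in $Y$ exactly when
$Bu_iu_j\approx By_1y_2$ for all $i\ne j$, and likewise for $Y'$. By
(i), there is an arrow $By_1y_2\ar\sigma B'y_1'y_2'$. It extends in
either direction to any $m+t+1$ further elements, and by invariance it
takes transversal tuples to transversal tuples. As the two sizes
differ, both exceed $m+t$.

Let $J$ be a set of representatives of the blocks of $Y$. It is
$t$-homogeneous for $\approx$. By (ii), it misses $U(I)$. By (i), (ii)
and (S2), it is $t$-homogeneous for $\equiv$ over each $w\in U(I)$.
Lemma~\ref{lm:long} shows that $J$ is $(m+1)$-homogeneous, and
$m$-homogeneous over each such $w$. Hence any $m$-set $I'\subset J$ is
free, and
$$
U(I')\supseteq U(I)\cup(J\setminus I').
$$
This contradicts the choice of $I$.\epf

\section{General Graphs}\label{general}

\begin{theorem}\label{th:main}
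Every colored graph $G$ of order $n\ge2$ satisfies
$$
\frac{\sym(G)}{\ell}-13\ \le\ W(G)\ =\ O\big(\sym(G)+\Ws(G)\,\ell+\ell^3\big),
$$
where the implied constant is absolute.
\end{theorem}

Adding colors increases neither $\sym$ nor $\Ws$, so this
implies~\eqref{eq:main}.

\subsection{Upper Bound}

Apply Theorem~\ref{th:elim} with $k=\Ws(G)+t$ and with the least
permitted $m$ that exceeds $\sym(G)+t$. If (a) holds, then
$W(G)\le3m$, as required.

Suppose that (b) holds for a set $J$, and let $\bar x,\bar y$ be
$t$-tuples of distinct vertices of $J$. Form two colorings of $G$ by
giving a new color $i$ to $x_i$ in the first and to $y_i$ in the
second, for $i=1,\dots,t$. As $\bar x$ and $\bar y$ have the same
$C^k$-type, the two colorings satisfy the same $C^{k-t}$-sentences and
are therefore isomorphic. Thus $J$ is $t$-homogeneous for the orbits
of the automorphism group. By Lemma~\ref{lm:long} it is
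$(m-t)$-homogeneous, so $\sym(G)\ge m-t$, a contradiction.

\subsection{Lower Bound}

We shrink $G$ in the manner of Lachlan~\cite{La}. Let $I$ be a set of
$m=\sym(G)$ vertices whose permutations all extend to automorphisms.
We may assume that $k=\lfloor(m-t)/\ell\rfloor\ge1$. Take supports
with respect to $I$ in the system of orbits. Fix $v_0\in I$ and let
$H$ be obtained from $G$ by deleting every vertex whose support
contains $v_0$. As $v_0$ itself is deleted, $H\not\cong G$.

In the $k$-pebble game, Duplicator keeps an automorphism $g$ of $G$
which maps the pebbled vertices of $G$ to their counterparts in $H$.
She answers a move in $H$ by applying $g^{-1}$. Suppose that Spoiler
selects $v$ in $G$, and let $\bar y$ list the other pebbled vertices
of $H$. The set $S(\bar y)$ misses $v_0$, and
$|S(\bar y)\cup S(g(v))|\le k\ell\le m-t$. So some $\sigma\in\Alt(I)$
fixes $S(\bar y)$ pointwise and moves $S(g(v))$ off $v_0$. By
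Lemma~\ref{lm:fix}, $\sigma$ extends to an automorphism $h$ fixing
$\bar y$. Then $h(g(v))\in V(H)$. Duplicator selects this vertex and
replaces $g$ by $hg$. Hence $W(G)\ge k+1>m/\ell-13$, which completes
the proof of Theorem~\ref{th:main}.\epf

\section{Asymmetric Graphs}\label{asym}

We now show that $\Ws$ cannot be replaced by $\Wc$ in
Theorem~\ref{th:main}, and that~\eqref{eq:PV} is false.

\begin{theorem}\label{th:asym}
There are constants $k$ and $\varepsilon>0$ and asymmetric uncolored
graphs $G$ of arbitrarily large order $n$ such that $\Wc(G)\le k$ and
$W(G)\ge n^\varepsilon$.
\end{theorem}

We give $q$ elements hidden labels from the field $\F$ of prime order
$q$. A sentence can force the labels to be distinct, although no
formula with few variables can read them. If it can also say that
there are $q$ elements, it determines the structure. The labels are
hidden in the multipedes of Gurevich and Shelah~\cite{GS}, which
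develop the construction of~\cite{CFI}. The following lemma is the
usual expansion argument, cf.~\cite{BW}.

\begin{lemma}\label{lm:matrix}
There is $\gamma>0$ such that for every large prime $q$ there are an
invertible $q\times q$ matrix $M$ over $\F$, with five non-zero
entries in each row, and non-empty sets $\Xi(P)\subseteq\F^P$, for
$1\in P\subseteq[q]$ and $|P|\le\gamma q$, with the following
properties. Each $\xi\in\Xi(P)$ has $\xi_1=1$ and satisfies those
equations of $M\xi=0$ whose variables all lie in $P$. If
$P\subseteq P'$, then restriction maps $\Xi(P')$ onto $\Xi(P)$.
\end{lemma}
\bpf For some constant $\gamma>0$, almost every $5$-regular bipartite
graph with parts of size $q$ has the property that any $j\le\gamma q$
vertices of the first part have at least $7j/2$ neighbors
(see~\cite[Section~4]{HLW}). At least $2j$ of these are then adjacent
to exactly one of the $j$ vertices. Let the edges mark the non-zero
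entries of $M$, the first part being the rows. Since there is a
perfect matching, the determinant is a non-zero multilinear polynomial
in these entries. As $q\ge3$, it is non-zero for some choice of
non-zero values.

Let $\Lambda(P)$ be the set of linear combinations of at most
$\gamma q/2$ rows that vanish outside $P$. A combination using exactly
$j\le\gamma q$ rows has at least $2j$ non-zero entries, so if it
vanishes outside $P$, then $j\le\gamma q/2$. Hence $\Lambda(P)$ is a
subspace, $\Lambda(\{1\})=0$, and $\Lambda(P)=\Lambda(P')\cap\F^P$. A
linear functional on $\F^P$ that vanishes on $\Lambda(P)$ therefore
extends to one on $\F^{P'}$ that vanishes on $\Lambda(P')$. Take
$\Xi(P)=\{\xi\in\Lambda(P)^\perp:\xi_1=1\}$.\epf

\bpf[Proof of Theorem~\ref{th:asym}.] We first construct relational
structures of arity at most five. A \emph{gadget} $g$ of value
$\val(g)\in\F$ is a copy of $[q]\times\F$ with the following
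relations. Each \emph{fiber} $\{e\}\times\F$ has color $e$ and carries
the successor relation $(e,x)\mapsto(e,x+1)$. For each row $i$, a
relation $R_i$ consists of the $5$-tuples
$((e,x_e):M_{ie}\ne0)$ with $\sum_eM_{ie}x_e=0$. The element
$(1,\val(g))$ is \emph{marked}.

For $A\subseteq\F$, the structure $\mathcal S_A$ consists of the set
$A$ and
\begin{itemize}
\item a gadget $g_a$ of value $a$, for each $a\in A$;
\item a gadget $g_{ab}$ of value $1/(a-b)$, for each ordered pair of
distinct $a,b\in A$;
\item a gadget $g_v$ of value $y(a-b)$, for each element $v=(f,y)$ of
each $g_{ab}$.
\end{itemize}
Colors distinguish these four kinds of elements. Binary relations join
the elements of $g_a$ to $a$, those of $g_v$ to $v$, and those of
$g_{ab}$ to $a$ and, by a different relation, to $b$. The values
satisfy the following equations, where $v$ and the $v_f$ are elements
of $g_{ab}$:
\begin{align}
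\val(g_{v^+})-\val(g_v)-\val(g_a)+\val(g_b)&=0
 &&\mbox{if $v^+$ is the successor of $v$,}\label{eq:l1}\\
\textstyle\sum_fM_{if}\,\val(g_{v_f})&=0
 &&\mbox{if $(v_f)\in R_i$,}\label{eq:l2}\\
\val(g_v)&=1 &&\mbox{if $v$ is marked.}\label{eq:l3}
\end{align}
For each of these equations, say $\sum_j\lambda_j\val(h_j)=\rho$, we
add a \emph{link}. It consists of all tuples $((e,x_j))_j$ with
$e\in[q]$, $(e,x_j)\in h_j$ and $\sum_j\lambda_jx_j=0$. The links use
one relation symbol for~\eqref{eq:l1}, one for each $i$
in~\eqref{eq:l2}, and one for~\eqref{eq:l3}.

\claim1 The structure $\mathcal S_\F$ is asymmetric, and
$\Wc(\mathcal S_\F)=O(1)$.

\bcpf Let $\mathcal T$ satisfy the same $C^k$-sentences as
$\mathcal S_\F$, where $k$ is a large constant. Then $\mathcal T$ has
$q$ elements of the first kind and the same pattern of gadgets, fibers
and links. Each fiber is a directed $q$-cycle, so one pebble on a
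fiber forces Duplicator's replies on all of it. Consequently any $25$
fibers of $\mathcal T$ induce the same substructure as some fibers in
the same pattern in $\mathcal S_\F$.

Choosing an origin in each fiber of $\mathcal T$ gives coordinates. In
a gadget, $R_i$ then reads $\sum_eM_{ie}x_e=u_i$ for some $u_i$. As
$M$ is invertible, exactly one choice of origins makes all $u_i$ zero.
Use these canonical coordinates, and define the value of a gadget as
the coordinate of its marked element.

On the fibers of color $e$, a link reads $\sum_j\lambda_jx_j=o_e$ for
some $o_e$. Call $\sum_j\lambda_jx_j-o_e$ the \emph{defect} of a tuple
from these fibers; it does not depend on the origins. Two facts hold
in $\mathcal S_\F$. If we take an $R_i$-tuple in each gadget of a
link, the five resulting defects $\theta_e$ satisfy
$\sum_eM_{ie}\theta_e=0$. Also, the marked elements have defect
$\rho$. Each fact involves at most $25$ fibers, so both hold in
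$\mathcal T$. The first, applied to the origins, gives $Mo=0$ and thus
$o=0$. The second now shows that the values in $\mathcal T$
satisfy~\eqref{eq:l1}--\eqref{eq:l3}.

Fix $a\ne b$ in $\mathcal T$ and put $\delta=\val(g_a)-\val(g_b)$.
By~\eqref{eq:l1}, $\val(g_{(f,y)})=y\delta+\alpha_f$ for some
$\alpha_f$. By~\eqref{eq:l2}, $M\alpha=0$, so $\alpha=0$.
By~\eqref{eq:l3}, $\val(g_{ab})\,\delta=1$. Hence the $q$ values
$\val(g_a)$ are distinct, and naming each $a$ by $\val(g_a)$ gives an
isomorphism $\mathcal T\cong\mathcal S_\F$. An automorphism preserves
canonical coordinates and values, so it is trivial.\ecpf

\claim2 $W(\mathcal S_\F)=\Omega(q)$.

\bcpf Let $2p+1\le\min(\gamma,1)\,q$. We show that Duplicator wins the
$p$-pebble game on $\mathcal S_\F$ and the smaller structure
$\mathcal S_{\F\setminus\{0\}}$. The name of an element involves at
most two members of $A$ and at most two indices from $[q]$. Duplicator
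keeps an injection $\pi$ into $\F\setminus\{0\}$ defined on the
members involved in the pebbled elements. She also keeps
$\xi\in\Xi(P)$, where $P$ consists of $1$ and the involved indices.

She matches $a$ with $\pi(a)$, $g_a$ with $g_{\pi(a)}$, $g_{ab}$ with
$g_{\pi(a)\pi(b)}$, and $g_v$ with the gadget of the image of $v$.
Between matched gadgets $g$ and $g'$ she uses the map
$$
(e,x)\mapsto\big(e,\ x+(\val(g')-\val(g))\,\xi_e\big),\qquad e\in P .
$$
This is a bijection between the elements covered by $\pi$ and $P$ on
the two sides. It preserves the colors and binary relations. By
Lemma~\ref{lm:matrix} it preserves the marks and the relations $R_i$.
Thus linked gadgets are matched with linked gadgets. The two equations
have the same right-hand side, so
$\sum_j\lambda_j(\val(h_j')-\val(h_j))=0$ and the link is preserved.
When a pebble is moved, in either structure, Duplicator restricts
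$\pi$ and $\xi$ and extends them to cover the new element.\ecpf

It remains to encode $\mathcal S_\F$ by a graph in the standard way.
Write unary relations as sets of diagonal pairs, and give all elements
one color. Replace each tuple $(v_1,\dots,v_r)$ of a relation $R$ by a
vertex of color $R$, joined to each $v_j$ through a new vertex of
color $j$. Then number all colors by positive integers and replace
color number $i$ by a pendant path of length $i$. The formerly colored
vertices are exactly those of degree at least $3$. The resulting graph
$G$ has order $q^{O(1)}$ and is asymmetric.

The structure, and the fact that a graph is such an encoding, can be
described in the graph with $O(1)$ variables. So $\Wc(G)=O(1)$. A
pebble in the graph is simulated by at most five pebbles in the
structure, so $W(G)=\Omega(q)$.\epf

Two questions are left open. The term $\ln^3n$ in~\eqref{eq:main}
cannot be replaced by $o(\ln n)$, as random graphs show, but we do not
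know whether $O(\ln n)$ suffices. Also, our argument gives no useful
control of the number of rounds. It would be interesting to know
whether $D(G)$ is bounded by a polynomial in $\sym(G)$, $\ln n$ and
the largest counting depth of a coloring of $G$.

\end{document}
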